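# Probability of localized eigenstates in the metallic phase of the Anderson Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that exponentially localized eigenstates are super-exponentially rare in the metallic phase of the Anderson model, at any strength of the disorder. In a sample of size $L$, the probability to find even one such state is at most $e^{-cL^2}$ for bounded disorder and $e^{-cL^2/\ln L}$ for Gaussian disorder. The estimate is local: it applies to decay over any distance $\ell$. For states whose logarithm varies by an amount of order $\ell$ across a cube of side $\ell$, we obtain the exponent $\ell^d$, which is sharp for Gaussian disorder. We also show that the tail of the inverse participation ratio in the metal cannot be exponentially small in $L$. In the insulator with Gaussian disorder, a metallic state has probability $e^{-\Theta(L^d)}$.

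## I. Introduction

An electron in a random potential is either spread over the sample or bound to a small part of it [1]. In three dimensions the two kinds of states are believed to occupy separate energy ranges. Mott's explanation [2] is that a bound state degenerate with a continuum would mix with it. This argument does not say how often an exception occurs in a finite sample.

Brndiar and Markoš [3] examined the question numerically, in response to a theory that admits localized states in the metal [4]. They studied the electron-hole correlation function and the inverse participation ratio (IPR). They concluded that states of the wrong type are absent on both sides of the mobility edge, and that the probability of a localized state in the metal falls exponentially with the system size. Field-theoretic and optimal-fluctuation calculations predict much heavier tails, with the cube of a logarithm in the exponent, due to anomalously localized states [5–7].

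Rigorous results are of two kinds. On the infinite lattice, eigenvalues almost surely avoid the essential support of the absolutely continuous spectrum [8–10]. This holds at any disorder but gives no finite-size rate. The other results concern weak disorder. A recent preprint [11] establishes absolutely continuous spectrum for $d\ge3$, and Ref. [12] uses it to study diffusion. Yang and Yin [13] prove delocalization in finite volume, with failure probability below any power of $L$, when the disorder vanishes as a power of $L$. They also announce an extension to fixed weak Gaussian disorder. We know of no earlier rate that holds throughout the metallic phase, and of none that is exponentially small in $L$.

In this paper we obtain such rates. Section II shows that the electron-hole correlation function limits the spatial variation of an eigenstate. Section III uses this to exclude localized states from the metal. Section IV treats the IPR and gives lower bounds.

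We consider the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$, $d\ge2$, with $N=L^d$ sites, and

$$(H\varphi)(x)=\sum_{y\sim x}\varphi(y)+V_x\varphi(x).\tag{1}$$

The $V_x$ are independent, with a common bounded density $p$ and $\mathbb P(|V_x|>s)\le2e^{-s^2/C}$. This includes the Gaussian and box distributions. We write $|x|$ for the sup-norm, and $\mathcal G$ for the Green function on $\mathbb Z^d$.

An energy $E$ is called *metallic* if the typical local density of states does not vanish. That is, for some $\kappa>0$ and some sequence $\eta\to0$,

$$\mathbb P\big(\operatorname{Im}\mathcal G(0,0;E+i\eta)\ge\kappa\big)\ge\kappa .\tag{2}$$

Up to a null set, these energies form the essential support of the absolutely continuous spectrum.

Let $\varphi$ be a normalized eigenstate and $o$ a site where $|\varphi|$ is maximal. Put $Q=o+[-\ell,\ell]^d$, $Q'=Q\setminus\{o\}$, $n=|Q'|$ and $t(x)=\ln|\varphi(x)/\varphi(o)|$. We always assume $2\ell+3\le L$. The mean decay and the spread of the state are

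$$D_\ell=-\frac1n\sum_{x\in Q'}t(x),\qquad S_\ell=\frac1{n^2}\sum_{x,y\in Q'}|t(x)-t(y)| .\tag{3}$$

For a profile $e^{-|x-o|/\xi}$, both are of order $\ell/\xi$. In general $S_\ell\le2D_\ell$. Our main result is the following.

**Theorem 1.** *Let $J$ be a compact set of metallic energies and $\gamma>0$. There are an open set $U\supset J$ and constants $c,\ell_0>0$ such that, for $\ell\ge\ell_0$,*

$$\mathbb P(\text{some eigenstate with energy in }U\text{ has }S_\ell\ge\gamma\ell)\le N^2e^{-c\ell^d},\tag{4}$$

$$\mathbb P(\text{some eigenstate with energy in }U\text{ has }D_\ell\ge\gamma\ell)\le N^2e^{-c\ell^2/\ln\ell}.\tag{5}$$

*For bounded potentials, $\ln\ell$ can be omitted.*

**Corollary.** *Fix $\xi,a>0$ and $b\ge1$. For large $L$, the probability that some eigenstate with energy in $J$ satisfies*

$$|\varphi(x)|\le|\varphi(o)|\max\{b\,e^{-|x-o|/\xi},\,L^{-a}\}\quad\text{for all }x\tag{6}$$

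*is at most $\exp(-c\ln^2L/\ln\ln L)$. Without the background $L^{-a}$, it is at most $\exp(-cL^2/\ln L)$. For bounded potentials both denominators can be omitted.*

The Corollary follows from (5) with $\gamma=1/(3\xi)$, taking $\ell=\lfloor a\xi\ln L\rfloor$ and $\ell=\lfloor L/3\rfloor$ respectively.

The two remaining theorems are more elementary. They involve the IPR, $I(\varphi)=\sum_x\varphi(x)^4$.

**Theorem 2.** *Let the disorder be Gaussian, $J$ any nondegenerate bounded interval, and $\gamma,\xi,a>0$. For large $L$ and $\ell\ge\ln L$, with probability at least $e^{-C\ell^d}$ there is an eigenstate with energy in $J$ such that*

$$S_\ell\ge\gamma\ell,\qquad I\ge\tfrac12,\qquad|\varphi(x)|\le|\varphi(o)|\max\{e^{-|x-o|/\xi},e^{-a\ell}\}.$$

*The expected fraction of such states is also at least $e^{-C\ell^d}$.*

Thus the exponent in (4) is sharp for $\ell\ge\ln L$.

We call $E$ *insulating* if, for some $s\in(0,1)$ and $\mu>0$, the Green functions of the cubes $[-r,r]^d$ satisfy $\mathbb E|G_r(0,y;E)|^s\le Ce^{-\mu|y|}$ for all $r$ and $y$. This is the usual region of localization [14,15].

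**Theorem 3.** *Let $J$ be a compact interval of insulating energies and $b\ge16$. For large $L$, the probability of an eigenstate with energy in $J$ and $I\le b/N$ is at most $e^{-cN}$. For Gaussian disorder and nondegenerate $J$, it is at least $e^{-CN}$.*

## II. The electron-hole correlation function

In this section the constants depend only on $d$, $p$ and a bound on $|E|$.

### A. Eigenstates at fixed energy

Fix $o$ and $E$. Let $A$ be the restriction of $H-E$ to $\Lambda\setminus\{o\}$, and $G=A^{-1}$. Almost surely all principal submatrices of $A$ are invertible. Define

$$\psi(o)=1,\qquad\psi(x)=-\sum_{y\sim o}G(x,y)\quad(x\ne o).$$

This function solves $(H-E)\psi=0$ away from $o$, and it does not depend on $V_o$. Each $\psi(x)$ is a rational function of the potentials that is positive when they are all large and negative. Hence it is almost surely nonzero. From now on $t=\ln|\psi|$, and $D_\ell,S_\ell$ are given by (3).

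The function $\psi$ is an eigenvector exactly when $V_o=v(E):=E-\sum_{y\sim o}\psi(y)$. Between its poles, $v'(E)=\|\psi\|^2$. At a pole, an eigenvector with $\varphi(o)\ne0$ exists for at most one value of $V_o$. Changing variables from $V_o$ to $E$ gives the spectral averaging formula [8]

$$\mathbb E\sum_j\varphi_j(o)^2\,\chi\Big(E_j,\frac{\varphi_j}{\varphi_j(o)}\Big)=\int dE\;\mathbb E\big[p(v(E))\,\chi(E,\psi)\big]\tag{7}$$

for every $\chi\ge0$. It therefore suffices to study $\psi$ at fixed $E$.

We write $t(X)=\sum_{x\in X}t(x)$ and

$$t_*=\max_{Q'}t,\qquad\mathcal T=|t_*|+\sum_{\text{edges }xy\text{ in }Q'}|t(x)-t(y)| .$$

### B. Minors of the Green function

Our first estimate replaces potentials by values of the wave function as integration variables. Kunz and Souillard [16] used a change of variables of this kind in one dimension. Let $G(X,Y)$ be the submatrix with rows $X$ and columns $Y$.

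**Lemma 1.** *For $X,Y\subset Q'$ with $|X|=|Y|=k$, and for $\alpha>0$,*

$$\mathbb E\Big[|\det G(X,Y)|\,e^{t(Y)-t(X)-3\alpha\mathcal T}\Big]\le\big(4\|p\|_\infty/\alpha\big)^k .$$

*Proof.* Fix the potentials outside $Y$. Since $\partial\psi(x)/\partial V_y=-G(x,y)\psi(y)$, the map $V_Y\mapsto\psi_X$ has Jacobian of modulus $|\det G(X,Y)|e^{t(Y)}$.

The map is injective on the set where the Jacobian is nonzero. Indeed, let $V$ and $\tilde V$ give the same $\psi_X$. Then $\psi-\tilde\psi=Gf$, where $f=(\tilde V-V)\tilde\psi$ is supported on $Y$. Restriction to $X$ gives $f=0$, and so $V=\tilde V$. Consequently every probability density $w$ on $\mathbb R^X$ satisfies

$$\mathbb E\big[|\det G(X,Y)|\,e^{t(Y)}w(\psi_X)\big]\le\|p\|_\infty^k .$$

Choose a walk that visits all of $Q'$ and uses each edge at most twice. List $X$ as $x_1,\dots,x_k$ in the order of first visit, and take

$$w(z)=\prod_{i=1}^k\frac{\alpha}{4|z_i|}\exp\big(-\alpha\,\big|\ln|z_i/z_{i-1}|\big|\big),\qquad z_0=1 .$$

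This is a probability density. Since $|t(x_1)|+\sum_{i>1}|t(x_i)-t(x_{i-1})|\le3\mathcal T$, we have $w(\psi_X)\ge(\alpha/4)^ke^{-t(X)-3\alpha\mathcal T}$. ∎

Thus $\psi$ is unlikely to be much smaller on $X$ than on $Y$, unless the minor is small. We first bound the minor from below in a simple geometry.

Call a family of $k$ parallel lattice segments in $Q'$ *separated* if each has at least two sites and any two are at graph distance at least 2. Let $m$ be their total number of sites. Orient each segment arbitrarily, from $y_i$ to $x_i$, and put $Y=\{y_i\}$, $X=\{x_i\}$.

**Lemma 2.** *For a separated family, $\mathbb E|\det G(X,Y)|^{-1/4}\le C^m$.*

*Proof.* Let $f\not\equiv0$ be a real polynomial that is affine in each potential. If $\partial_xf\not\equiv0$, then $f=(V_x-a)\partial_xf$, where $a$ and $\partial_xf$ do not depend on $V_x$. Also $\sup_a\mathbb E|V_x-a|^{-1/2}\le C$. Integrating over one site after another gives

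$$\mathbb E|\partial_\sigma f/f|^{1/2}\le C^{|\sigma|},\qquad\partial_\sigma=\prod_{x\in\sigma}\partial/\partial V_x .\tag{8}$$

Let $F$ be the union of the segments and $F_1$ its outer boundary in $\Lambda\setminus\{o\}$. Let $A_0$ be the restriction of $A$ to the complement of $F\cup F_1$. Let $B$ consist of the sites of that complement adjacent to $F_1$. Both $F_1$ and $B$ have at most $Cm$ sites.

By Jacobi's identity, $\det G(X,Y)=\pm f/\det A$, where $f$ is the minor of $A$ with rows $Y$ and columns $X$ deleted. Applying $\partial_{F_1}$ removes the sites of $F_1$ and isolates the segments. Each segment then contributes a triangular matrix with unit diagonal. Hence $\partial_{F_1}f=\pm\det A_0$.

Since $G(B,B)$ is real symmetric, $|\det A|\le|\det(A+i1_B)|$. The $B\times B$ block of $(A_0+i1_B)^{-1}$ has the form $K(1+iK)^{-1}$ with $K$ real symmetric, so its norm is at most 1. The Schur complement formula and Hadamard's inequality now give

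$$|\det A|\le Z\,|\det(A_0+i1_B)|,\qquad Z=\prod_{x\in F\cup F_1}\big(|V_x-E|+2d+4d^2\big).$$

Finally, $\det(A_0+i1_B)=\sum_{\sigma\subset B}i^{|\sigma|}\partial_\sigma\det A_0$. Therefore

$$|\det G(X,Y)|^{-1}\le Z\sum_{\sigma\subset B}\big|\partial_{\sigma\cup F_1}f/f\big| .$$

The claim follows from (8), the bound $\mathbb EZ^{1/2}\le C^m$ and the Cauchy–Schwarz inequality. ∎

**Lemma 3.** *Let $u\ge1$. Outside an event of probability $e^{-u}$, the following holds whenever $|t_*|\le n$. We have $\mathcal T\le C(n+u)$, and every separated family satisfies*

$$\sum_{i=1}^k|t(x_i)-t(y_i)|\le C\Big(m+k\ln\frac{en}k+u\Big).\tag{9}$$

*Proof.* Take $\alpha=\varepsilon k/n$, with $\varepsilon$ fixed below. Lemmas 1 and 2 and Hölder's inequality give

$$\mathbb E\exp\tfrac15\big(t(Y)-t(X)-3\alpha\mathcal T\big)\le C^m(n/\varepsilon k)^{k/5}.$$

For given $k$ and $m$ there are at most $d\binom nk2^{m+k}$ oriented families. Apply Markov's inequality and sum over the families and over $k,m$. Outside an event of probability $e^{-u}$, all families satisfy

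$$\sum_i|t(x_i)-t(y_i)|\le\frac{3\varepsilon k}n\,\mathcal T+C_\varepsilon\Big(m+k\ln\frac{en}k+u\Big).\tag{10}$$

Sort the edges of $Q'$ by direction and by position modulo 3. This gives $d3^d$ separated families, each with $k\le n$. Choose $\varepsilon=(6d3^d)^{-1}$ and add their inequalities (10). The result is $\mathcal T\le|t_*|+\mathcal T/2+C(n+u)$, which bounds $\mathcal T$. Substituting this bound into (10) gives (9). ∎

### C. An inequality for the correlation function

For distant pairs of sites we do not estimate individual minors. We estimate their sum, using a quantitative form of the operator Jensen inequality.

**Lemma 4.** *Let $P=OO^{\mathsf T}$ be an orthogonal projection, with $O^{\mathsf T}O=1$, and let $\Omega$ be real and diagonal. Then*

$$\ln\det(O^{\mathsf T}e^\Omega O)-\operatorname{Tr}P\Omega\ \ge\ \frac12\sum_{a,b}P_{ab}^2\,\big(|\Omega_a-\Omega_b|-2\big)_+ .$$

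*Proof.* Put $\Theta=s(s+e^\Omega)^{-1}$. By the formula $\ln z=\int_0^\infty[(1+s)^{-1}-(z+s)^{-1}]\,ds$, the left side equals

$$\int_0^\infty\operatorname{Tr}\big[O^{\mathsf T}\Theta O-(O^{\mathsf T}\Theta^{-1}O)^{-1}\big]\frac{ds}s .$$

Write $\Theta$ in blocks with respect to the range of $P$ and its complement. By the Schur formula, the matrix in brackets is $\Theta_{12}\Theta_{22}^{-1}\Theta_{21}$. Since $0<\Theta\le1$, its trace is at least

$$\operatorname{Tr}P\Theta(1-P)\Theta=\frac12\sum_{a,b}P_{ab}^2(\Theta_a-\Theta_b)^2 .$$

With $\omega=|\Omega_a-\Omega_b|$, direct integration gives

$$\int_0^\infty(\Theta_a-\Theta_b)^2\,\frac{ds}s=\omega\coth\frac\omega2-2\ge(\omega-2)_+ .\qquad∎$$

Let $g=G(Q',Q')$ and $h=g^{-1}$. By the Schur formula, $h$ agrees with the restriction of $H-E$ to $Q'$, except for entries between boundary sites of $Q$. Define

$$R_\eta=(h-i\eta)^{-1},\qquad\Gamma_\eta(x,y)=|R_\eta(x,y)|^2 .$$

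Then $\Gamma_\eta$ is the electron-hole correlation function of the cube, before disorder averaging. It obeys the Ward identity $\eta\sum_y\Gamma_\eta(x,y)=\operatorname{Im}R_\eta(x,x)$.

**Lemma 5.** *Let $0<\eta<1/2$. Outside an event of probability $e^{-\eta n}$,*

$$\eta\sum_{x,y\in Q'}\Gamma_\eta(x,y)\,|t(x)-t(y)|\le Cn+3\mathcal T+\Big(4\ln\frac1\eta+1\Big)\operatorname{Im}\operatorname{Tr}R_\eta .\tag{11}$$

*Proof.* Put $M(x,y)=\eta^3g(x,y)e^{t(y)-t(x)}$. By the Cauchy–Binet formula,

$$\det(1+M^{\mathsf T}M)^{1/2}\le\sum_{|X|=|Y|}|\det M(X,Y)| .$$

Lemma 1 with $\alpha=\eta$ gives

$$\mathbb E\big[\det(1+M^{\mathsf T}M)^{1/2}e^{-3\eta\mathcal T}\big]\le\sum_k\binom nk^2(C\eta^2)^k\le e^{C'\eta n}.$$

Thus, outside an event of probability $e^{-\eta n}$,

$$\tfrac12\ln\det(1+M^{\mathsf T}M)\le C\eta n+3\eta\mathcal T .\tag{12}$$

Now apply Lemma 4 on $\mathbb R^n\oplus\mathbb R^n$. Take $\beta=2\ln(1/\eta)$ and

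$$O=\begin{pmatrix}1\\ \eta g\end{pmatrix}(1+\eta^2g^2)^{-1/2},\qquad\Omega=(-2t)\oplus(-2t-2\beta).$$

The projection is

$$P=(h^2+\eta^2)^{-1}\begin{pmatrix}h^2&\eta h\\ \eta h&\eta^2\end{pmatrix}.$$

Since $P_{11}+P_{22}=1$, we have $\operatorname{Tr}P\Omega=-2t(Q')-2\beta\operatorname{Tr}P_{22}$. Moreover,

$$\det(O^{\mathsf T}e^\Omega O)=e^{-2t(Q')}\,\frac{\det(1+M^{\mathsf T}M)}{\det(1+\eta^2g^2)} .$$

So the left side in Lemma 4 is at most $\ln\det(1+M^{\mathsf T}M)+2\beta\operatorname{Tr}P_{22}$.

For $x\ne y$ we have $P_{11}(x,y)=-P_{22}(x,y)$ and $P_{12}(x,y)^2+P_{22}(x,y)^2=\eta^2\Gamma_\eta(x,y)$. So the right side is at least

$$2\eta^2\sum_{x,y}\Gamma_\eta(x,y)\big(|t(x)-t(y)|-\beta-1\big).$$

Finally, $\eta^2\sum_{x,y}\Gamma_\eta=\operatorname{Tr}P_{22}=\eta\operatorname{Im}\operatorname{Tr}R_\eta$. Combining these relations with (12) and dividing by $\eta$ gives (11). ∎

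Inequality (11) is a quantitative form of Mott's argument. Across the distance covered by a wave packet in time $1/\eta$, the logarithm of an eigenstate changes on average by only $O(\ln(1/\eta))$. In a metal that distance grows as a power of $1/\eta$.

## III. Absence of localized states

### A. The limit of infinite size

The eigenstate and the wave packets depend on the same disorder, so $t$ could vary only in directions that the packets avoid. We rule this out by passing to a limit in which the slope of $t$ is independent of the potential.

We use three known facts.

- The Wegner estimate [17] gives $\mathbb E\operatorname{Im}\mathcal G(0,0;z)\le\pi\|p\|_\infty$.
- The a priori bound of Aizenman and Molchanov [14] gives $\mathbb E|\mathcal G(x,y;z)|^{1/2}\le C$, uniformly in $x,y,z$.
- The cocycle ergodic theorem [18], applied to each ergodic component, states the following. Let $\tau:\mathbb Z^d\to\mathbb R$ be a random function with $\tau(0)=0$, whose increments are stationary and lie in $L^q$ for some $q>d$. Then almost surely $\tau(y)=\zeta\cdot y+o(|y|)$ as $|y|\to\infty$, with a translation-invariant random vector $\zeta$.

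**Lemma 6.** *Let $E_0$ be metallic and $\gamma>0$. There are $\delta,c,\ell_0>0$ such that, for $|E-E_0|\le\delta$, $\ell\ge\ell_0$ and all $L\ge2\ell+3$,*

$$\mathbb P\big(|t_*|\le n,\ S_\ell\ge\gamma\ell\big)\le e^{-cn}.$$

*Proof.* Suppose not. Then there is a sequence of parameters with $E\to E_0$ and $\ell\to\infty$, along which the event has probability at least $e^{-u}$, where $u\to\infty$ and $u=o(n)$.

*Step 1: choice of samples.* Lemma 3, with $2u$ in place of $u$, fails with probability at most $e^{-2u}$. For fixed $\eta$, inequality (11) fails with probability at most $e^{-\eta n}$. The average over $Q'$ of a bounded local function of $V$ deviates from its mean by a fixed amount with probability at most $e^{-c'n}$, by the bounded differences inequality.

All these probabilities are $o(e^{-u})$. By a diagonal argument, we can choose one realization in each event of the sequence so that:

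- the conclusions of Lemma 3 hold, with $2u$;
- for each $\eta<1/2$ of the sequence in (2), inequality (11) eventually holds;
- the spatial averages of a countable convergence-determining family of bounded continuous local functions of $V$ tend to their means.

*Step 2: the limit.* View each realization from a uniformly chosen site $x\in Q'$, through $V_{x+\cdot}$ and $t(x+\cdot)-t(x)$. These laws are tight because $\mathcal T\le Cn$. Pass to a subsequential limit $(V,\tau)$ on $\mathbb Z^d$. In this limit $V$ has the original product law, and $V$ and the increments of $\tau$ are jointly stationary.

Split any $k\le n$ edges into $d3^d$ separated families. By (9), the sum of the increments $|\nabla t|$ over these edges is at most $Ck\ln(en/k)+o(n)$. Suppose that a fraction $q$ of the edges in one direction have increments larger than $K$. Their sum, divided by $n$, lies between $Kq-o(1)$ and $Cq\ln(e/q)+o(1)$. Hence the increments are asymptotically uniformly integrable, and

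$$\mathbb P(|\tau(e_i)|>K)\le e^{1-K/C}.$$

The cocycle theorem applies, so $\tau(y)=\zeta\cdot y+o(|y|)$.

The vector $\zeta$ is independent of $V$. To see this, let $f_1$ be a bounded local function and $f_2$ a bounded function. Since $\zeta$ is invariant, $\mathbb E[f_1(V)f_2(\zeta)]$ is unchanged when $f_1$ is averaged over translations. These averages converge in $L^2$ to $\mathbb Ef_1$.

*Step 3: the slope is not zero.* For this step, redefine $t(o)$ as $t(o+e_1)$. Each increment at $o$ is then bounded by four increments in $Q'$, and so is $o(n)$.

Fix $r\ge1$. Join two sites of $Q$ by changing one coordinate at a time, using steps of length $r$ followed by fewer than $r$ unit steps. Averaging over the two sites gives

$$S_\ell\le\frac{C\ell}r\sum_{i=1}^d\big\langle|t(x+re_i)-t(x)|\big\rangle+Cr\big\langle|\nabla t|\big\rangle ,$$

where the brackets denote spatial averages over $Q$. Divide by $\ell$ and pass to the limit, using uniform integrability. We obtain $\sum_i\mathbb E|\tau(re_i)|\ge\gamma r/C$ for every $r$. Since $\tau(re_i)/r\to\zeta_i$ in $L^1$, there is $a>0$ with $\mathbb P(|\zeta|\ge a)>0$.

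*Step 4: the limit of (11).* With probability tending to one, the chosen site is far from $o$ and from the boundary of $Q$. Realize the convergence in Step 2 almost surely. Then the translates of $h$ converge to $H-E_0$ on finitely supported vectors. These vectors form a core, so $R_\eta$ converges strongly to $\mathcal G(E_0+i\eta)$.

Divide (11) by $n$. Use Fatou's lemma on the left, and bounded convergence and the Wegner estimate on the right. For each $\eta<1/2$ of the sequence in (2), this gives

$$\mathbb E\sum_y\eta\,|\mathcal G(0,y;E_0+i\eta)|^2\,|\tau(y)|\le C\ln(1/\eta).\tag{13}$$

*Step 5: the contradiction.* Put $r=\eta^{-1/(5d)}$. The a priori bound gives

$$\mathbb E\Big(\eta\sum_{|y|\le r}|\mathcal G(0,y)|^2\Big)^{1/4}\le C\eta^{1/4}r^d\to0 .$$

By (2) and the Ward identity, for small $\eta$,

$$\mathbb P\Big(\eta\sum_{|y|>r}|\mathcal G(0,y)|^2\ge\kappa/2\Big)\ge\kappa/2 .$$

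For $z\ne0$, let $\mathcal C_z=\{y:|z\cdot y|\ge|z|\,|y|\}$. The images of this cone under the $2^dd!$ lattice symmetries cover $\mathbb Z^d$, and the law of $V$ has these symmetries. With $\kappa'=\kappa/(2^{d+1}d!)$, it follows that for every fixed $z\neq0$,

$$\mathbb P\Big(\eta\sum_{y\in\mathcal C_z,\ |y|>r}|\mathcal G(0,y)|^2\ge\kappa'\Big)\ge\kappa' .$$

By independence, this event with $z=\zeta$ occurs together with $|\zeta|\ge a$ with probability at least $\kappa'\,\mathbb P(|\zeta|\ge a)$. In addition, with probability tending to one, $|\tau(y)-\zeta\cdot y|\le a|y|/2$ for all $|y|>r$.

On the intersection of these events, the sum in (13) is at least $\kappa'ar/2$. Its expectation therefore grows at least as $\eta^{-1/(5d)}$. This contradicts (13). ∎

### B. Decay from the center

We now prove Theorem 1. A normalized state has $\varphi(o)^2\ge1/N$ at its maximum. Summing (7) over $o$, we bound each probability in Theorem 1 by

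$$N^2\|p\|_\infty\int_UdE\ \mathbb P\big(|\psi|\le1\text{ on }\Lambda,\text{ and }\psi\text{ has the stated property}\big).\tag{14}$$

By compactness of $J$, it suffices to bound the integrand near one metallic energy. We set $o=0$.

We use the cone property of discrete unique continuation [19]. Let $x_1\ge0$, and write the equation for $\psi$ at the site $x+e_1$:

$$\psi(x)=-(V_{x+e_1}-E)\,\psi(x+e_1)-\sum_{y\sim x+e_1,\ y\ne x}\psi(y).$$

It shows that there is a site $x'$ with

$$x'_1-x_1\in\{1,2\},\qquad|x'-x|\le2,\qquad|\psi(x')|\ge\frac{|\psi(x)|}{|V_{x+e_1}-E|+2d}.\tag{15}$$

Taking $x=0$, we see that $|\psi|\le1$ implies $|t_*|\le n$, except on an event of probability at most $e^{-n}$. Lemma 6 and (14) now give (4).

For (5), let $V_{\max}$ be a bound on the potential if there is one, and $V_{\max}=\ell$ otherwise. Then $|V|\le V_{\max}$ on $Q$, except with probability $e^{-c\ell^2}$. Let $0<\varepsilon\le1/8$ be small and put

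$$K=V_{\max}+|E|+2d,\qquad k=\lfloor\varepsilon\ell/\ln K\rfloor .$$

Discard also two exceptional events: that of Lemma 3 with $u=\varepsilon k\ell$, and that of Lemma 6 with a small $\gamma'$ in place of $\gamma$. The total probability discarded is at most $e^{-c\ell^2/\ln K}$. We show that $|\psi|\le1$ and $D_\ell\ge\gamma\ell$ cannot both hold on the remaining event. Suppose they do.

*Sites where $\psi$ is large.* Iterate (15) $2k$ times, starting at the origin, and keep every second site. This gives sites $z_1,\dots,z_k$ with

$$|z_i|\le4\varepsilon\ell,\qquad t(z_i)\ge-2\varepsilon\ell .$$

Their first coordinates are positive and differ pairwise by at least 2.

*Sites where $\psi$ is small.* The mean of $t$ is $-D_\ell$, so $\sum_{Q'}|t+D_\ell|\le nS_\ell\le n\gamma'\ell$. For $y\in[1,\varepsilon\ell]^d$, put $y_i=y+2ie_2$. The average of $k^{-1}\sum_it(y_i)$ over $y$ is at most $-\gamma\ell+C\varepsilon^{-d}\gamma'\ell$. Choose $\gamma'$ to be a small multiple of $\varepsilon^d\gamma$. Then some $y$ satisfies

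$$\sum_it(y_i)\le-k\gamma\ell/2 .$$

*Joining them.* Move every $z_i$ to $y_i$ by changing the coordinates in the order $2,3,\dots,d,1$. During the first $d-1$ moves, the first coordinates of different points differ by at least 2. During the last move, their second coordinates do. All points keep a positive first coordinate, so they avoid the origin.

After omitting segments of zero length, each move is therefore a separated family in $Q'$ with $m\le9\varepsilon k\ell$. Applying (9) to the $d$ moves gives, for large $\ell$,

$$k\ell\,(\gamma/2-2\varepsilon)\le\sum_i\big(t(z_i)-t(y_i)\big)\le C\varepsilon k\ell ,$$

where $C$ does not depend on $\varepsilon$. This is impossible for small $\varepsilon$.

Since $\ln K$ is bounded for bounded potentials and is $O(\ln\ell)$ in general, (14) gives (5). Theorem 1 is proved. ∎

### C. Weak disorder

Theorem 1 does not rely on any existence proof for the metallic phase. We now check that it covers the whole interval found in the preprint [11].

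The finite-volume certificate of [11] (first proposition of its Section 2) concerns $d\ge3$ and potentials uniform on $[-W,W]$, with $W$ fixed and small. It gives an open interval $I_d$ with the following property. For each $E\in I_d$ there is a sequence $\eta\to0$, with tori of even side $L\asymp\eta^{-20}$, on which the following holds with probability tending to one. There are a set $Z$ with $|Z|\ge N/2$ and a diagonal matrix $\mathsf r$ supported on $Z$, such that $\hat G=(H-E-\eta\mathsf r)^{-1}$ exists and

$$|\mathsf r_x|\le C,\qquad\operatorname{Im}\mathsf r_x\ge c,\qquad\operatorname{Im}\hat G(x,x)\ge c\qquad(x\in Z).$$

The sign of the hopping in [11] is removed by a gauge transformation.

We deduce (2) by the rank argument outlined in [11]. Put $T=1_Z\hat G1_Z$. The identity $\operatorname{Im}\hat G=\eta\hat G(\operatorname{Im}\mathsf r)\hat G^*$ gives $\|T\|\le C/\eta$. It also gives $\eta\|T_x\|^2\ge c_1>0$ for each row $T_x$ with $x\in Z$.

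Let $\Pi$ be the spectral projection of $H$ on $[E-\varepsilon\eta,E+\varepsilon\eta]$. By the Wegner estimate, its rank is at most $C\varepsilon\eta N$ with probability at least $1/2$. Put $T'=1_Z(1-\Pi)\hat G1_Z$. Since $(H-E)\hat G=1+\eta\mathsf r\hat G$, its rows satisfy

$$\eta\|T'_x\|^2\le C_\varepsilon\operatorname{Im}(H-E-i\eta)^{-1}(x,x).$$

Let $\Pi'$ project on the orthogonal complement of $\ker(T-T')$. Its rank is at most that of $\Pi$. Hence

$$\|T_x\|^2\le\|T'_x\|^2+\|(T\Pi')_x\|^2,\qquad\eta\sum_x\|(T\Pi')_x\|^2\le C\varepsilon N .$$

For small $\varepsilon$, at least $N/4$ sites therefore have $\operatorname{Im}(H-E-i\eta)^{-1}(x,x)\ge c_1/(2C_\varepsilon)$. Translation invariance and the Combes–Thomas bound, with $L\asymp\eta^{-20}$, give (2).

Granting the certificate of [11], every energy in $I_d$ is thus metallic. At fixed weak box disorder in three dimensions, the probability of any exponentially localized state in a compact part of $I_3$ is then at most $e^{-cL^2}$.

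## IV. Inverse participation ratio

### A. Localized states behind a barrier

We prove Theorem 2 with a barrier fluctuation, in the spirit of Refs. [6,7]. Set $o=0$, fix $E\in J$, and let $K$ be a large constant. Condition on the event

$$E-V_x\in[K,K+1]\quad\text{for all }x\in Q' ,$$

which has probability at least $e^{-C\ell^d}$.

Let $\psi^0$ solve $(H-E)\psi^0=0$ on $Q'$, with $\psi^0(0)=1$ and $\psi^0=0$ outside $Q$. Then $(E-V_x)\psi^0(x)=\sum_{y\sim x}\psi^0(y)$ on $Q'$. The maximum principle and induction on $|x|_1$ give

$$(K+1)^{-|x|_1}\le\psi^0(x)\le(2d/K)^{|x|_1}\qquad(x\in Q).$$

We have $\psi=\psi^0-Gf$, where $f$ is supported on the outer boundary of $Q$ and $|f|\le(2d/K)^\ell$.

The conditioned potentials are independent, with densities bounded by some $C_K$. By the Wegner estimate, $\|G\|\le C'_KN$ with conditional probability at least $1/2$. Since $N\le e^{d\ell}$, for large $K$ and then large $\ell$ we obtain

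$$\|\psi-\psi^0\|_2\le C'_KN^{3/2}(2d/K)^\ell\le K^{-\ell/2}.$$

For large $K$, the function $\psi$ is therefore close in norm to $\delta_0$. It has its maximum at the origin, its normalized IPR is at least $1/2$, and it obeys the required envelope.

Moreover, $|\psi|\ge K^{-\ell/5}$ for $|x|_1\le\ell/10$, while $|\psi|\le K^{-2\ell/5}$ for $|x|_1\ge\ell/2$. Each of these regions contains a positive fraction of $Q'$. Thus $S_\ell\ge c_d\,\ell\ln K\ge\gamma\ell$.

Finally, $v(E)$ is bounded on this event, so $p(v(E))\ge c$. The right side of (7) is therefore at least $e^{-C\ell^d}$. Since $\sum_j\varphi_j(o)^2=1$, this bounds from below the probability that such a state exists. Summing (7) over $o$ gives the bound on the expected fraction. ∎

Taking $\ell=\lceil\ln L\rceil$, we find that the expected fraction of states with $I\ge1/2$ is at least $\exp(-C\ln^dL)$ in every energy window. The exponential decrease of the IPR tail reported in [3] therefore cannot persist to arbitrarily large $L$. The conclusion drawn from it, that localized states disappear from the metal, does hold in the sense of Theorem 1.

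### B. Metallic states in the insulator

We prove Theorem 3. By compactness, it suffices for the upper bound to consider energies near a fixed $E\in J$.

Call a site $x$ *good* if the Green function of the cube of radius $r$ around $x$ satisfies

$$\sum|G_r(x,y;E')|\le r^{-d}\qquad\text{for all }|E'-E|\le\delta .$$

The sum runs over the edges leaving the cube, with $y$ the inner endpoint. Given $\varepsilon>0$, choose $r$ large and then $\delta$ small, so that a site is good with probability at least $1-\varepsilon$.

Each potential affects at most $(2r+1)^d$ sites. By the bounded differences inequality, there are at most $2\varepsilon N$ bad sites, except with probability $e^{-cN}$.

An eigenstate with energy within $\delta$ of $E$ satisfies $|\varphi(x)|\le r^{-d}\max_{|y-x|\le r+1}|\varphi(y)|$ at every good site. Its weight on the good sites is thus at most $(2r+3)^dr^{-2d}\le1/2$. The remaining weight lies on the bad sites, so the Cauchy–Schwarz inequality gives $I\ge1/(8\varepsilon N)$. Taking $\varepsilon<1/(8b)$ proves the upper bound.

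For the lower bound, fix $E$ and use the values of $\psi$ off $o$ as variables. The potentials are

$$V_x=E-\psi(x)^{-1}\sum_{y\sim x}\psi(y),$$

and the density of $\psi$ is $|\det A|\prod_{x\ne o}p(V_x)/|\psi(x)|$.

Restrict to $1\le\psi\le2$. Then $I\le16/N$, and all $V_x$ and $v(E)$ lie in a fixed bounded interval, on which $p\ge c$. The matrix $-\psi(x)A(x,y)\psi(y)$ is the graph Laplacian with edge weights $\psi(x)\psi(y)\ge1$, with the row and column of $o$ removed. By the matrix-tree theorem its determinant is at least 1, so $|\det A|\ge4^{-N}$. The event thus has probability at least $e^{-CN}$, and (7) completes the proof. ∎

## V. Conclusion

We have shown that a nonzero typical density of states is enough to exclude exponentially localized eigenstates from a finite sample, with super-exponential probability. No assumption of weak disorder or of finite-size scaling is needed. The exclusion already applies at short distances. For bounded disorder, (5) implies that with probability tending to one, no eigenstate with energy in $J$ has $D_\ell\ge\gamma\ell$ for any $\ell\ge C\sqrt{\ln L}$.

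For Gaussian disorder, two exponents are determined. In the metal, a spread $S_\ell\ge\gamma\ell$ has probability $e^{-\Theta(\ell^d)}$ for $\ell\ge\ln L$. In the insulator, a metallic state has probability $e^{-\Theta(L^d)}$.

Three questions remain open here.

1. In three dimensions, the exponent $\ell^2/\ln\ell$ in (5) does not match the $\ell^3$ of Theorem 2. The loss comes from (15), which supplies at most of order $\ell$ large values of $\psi$. Stronger unique continuation results [19,20] supply more, but our argument would also need them to be spread out in space.
2. Our upper bounds in the metal require exponential decay over some range of distances. They do not cover states that have a large IPR and only power-law tails.
3. Energies that are neither metallic nor insulating in the sense defined above are not covered. The mobility edge itself is expected to be such an energy.

## References

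[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] N. F. Mott, Adv. Phys. **16**, 49 (1967).

[3] J. Brndiar and P. Markoš, arXiv:0801.1610.

[4] V. Janiš and J. Kolorenč, Phys. Rev. B **71**, 033103 (2005).

[5] A. D. Mirlin, Phys. Rep. **326**, 259 (2000).

[6] I. E. Smolyarenko and B. L. Altshuler, Phys. Rev. B **55**, 10451 (1997).

[7] V. M. Apalkov, M. E. Raikh and B. Shapiro, Phys. Rev. Lett. **92**, 066601 (2004).

[8] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).

[9] V. Jakšić and Y. Last, Invent. Math. **141**, 561 (2000).

[10] M. Aizenman and S. Warzel, arXiv:1412.3681.

[11] OpenAI, *Absolutely Continuous Spectrum for Weak-Disorder Anderson Models in Dimensions at Least Three*, preprint (2026), github.com/openai/math.

[12] Y. Gao, arXiv:2612.44282.

[13] F. Yang and J. Yin, arXiv:2612.36895.

[14] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

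[15] M. Aizenman, J. H. Schenker, R. M. Friedrich and D. Hundertmark, Commun. Math. Phys. **224**, 219 (2001).

[16] H. Kunz and B. Souillard, Commun. Math. Phys. **78**, 201 (1980).

[17] F. Wegner, Z. Phys. B **44**, 9 (1981).

[18] D. Boivin and Y. Derriennic, Ergodic Theory Dynam. Systems **11**, 19 (1991).

[19] L. Li and L. Zhang, Duke Math. J. **171**, 327 (2022).

[20] S. Liu, Y. Shi and Z. Zhang, arXiv:2608.11602.
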